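\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Positive Poisson Kernels from Three-Term Recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Poisson kernel of a family of orthogonal polynomials is shown to be non-negative whenever certain differences of its recurrence coefficients form a moment sequence. For measures which are unbounded in both directions we obtain a necessary and sufficient condition. These results are duals of the linearization theorems of Askey and Szwarc.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $\R$ with infinite support and finite moments. Its monic orthogonal polynomials satisfy
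\begin{equation}\label{rec}
p_{n+1}(x)=(x-b_n)p_n(x)-\la_np_{n-1}(x),\qquad \la_0=0,
\end{equation}
and their Poisson kernel is
\[
K_t(x,y)=\sum_{n\ge0}t^n\,\frac{p_n(x)p_n(y)}{\la_1\cdots\la_n},\qquad -1<t<1 .
\]
Askey \cite{As1} and Szwarc \cite{Sz1,Sz2} showed that monotonicity of the recurrence coefficients makes the linearization coefficients of $p_mp_n$ non-negative. De M\'edicis and Stanton \cite{dMS} explained this by a sum over paths, weighted by differences such as $\la_j-\la_i$. Recent criteria for the same property are in \cite{KO,Po}.

The companion problem in the variable $x$ asks which multipliers $p_n\mapsto\rho_np_n$ preserve positivity; see \cite{As2}. In probability it is Lancaster's problem \cite{La}. Its basic case, $\rho_n=t^n$, asks whether $K_t\ge0$. The known answers use special structure. Examples are the explicit sums of Mehler, Bailey \cite{Ba}, and Gasper and Rahman \cite{GR}, Fock space \cite{BKS}, and Dunkl operators \cite{Ro1}. We know of no earlier general criterion in terms of \eqref{rec}.

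Theorems 1 and 2 below are such criteria, in the normalizations of Szwarc and of Askey. Theorem 3 settles the question when the support of $\mu$ is unbounded above and below. In that case $K_t\ge0$ for all $t$ if and only if $b_n$ is constant and
\begin{equation}\label{main}
\la_{n+1}-\la_n=\int_{-1}^1s^n\,d\nu(s),\qquad n\ge0,
\end{equation}
for some positive measure $\nu$. It follows that on the whole line a non-negative Poisson kernel forces non-negative linearization. We also find all positive multipliers of these families.

Our method is an induction on degree. Let $T_t$ be the linear operator with $T_tp_n=t^np_n$. It preserves positivity if its generator is non-negative at each zero of a non-negative polynomial. At such a zero the generator can be computed from the recurrence. For example, if $b_n=0$, then
\[
-\frac{d}{dt}\Big|_{t=1}T_t\big[(y-x)^2p_n(y)\big](x)=2(\la_{n+1}-\la_n)\,p_n(x),
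\]
where $T_t$ acts on $y$. Under \eqref{main} the right side is $2\int T_sp_n(x)\,d\nu(s)$. So positivity in a given degree follows from positivity in lower degree.

Two ingredients have precedents. R\"osler \cite{Ro2} used a minimum principle on finite dimensional spaces of polynomials to prove that Dunkl's intertwining operator is positive. For $q$-Brownian motion and related processes, whose existence was already known, the generator was expressed through transition probabilities in \cite{An,BW}.

\section{The theorems}

We begin with some conventions. The series for $K_t$ converges in $L^2(\mu\times\mu)$, and $K_t\ge0$ means that its sum is non-negative almost everywhere. For a polynomial $f$ we have $T_tf(x)=\int K_t(x,y)f(y)\,d\mu(y)$. Neither $K_t$ nor $T_t$ depends on the normalization of the $p_n$, and an affine change of variable does not affect positivity.

A \emph{moment sequence on} a closed set $I$ is a sequence $\int_Is^n\,d\nu(s)$, $n\ge0$, where $\nu$ is a finite positive measure. We put $0^0=1$. We use the theorems of Hamburger, Carleman and M.~Riesz on the moment problem, which can be found in \cite{Ak}.

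The following minimum principle is standard.

\begin{lemma}
Let $V$ be a finite dimensional space of real trigonometric polynomials containing $1$, and let $A:V\to V$ be linear, with $A1=0$. Suppose that $Af(\phi)\ge0$ whenever $f\in V$, $f\ge0$ and $f(\phi)=0$. Then $e^{rA}f\ge0$ for all $r\ge0$ and all non-negative $f\in V$.
\end{lemma}

\begin{proof}
Let $\epsilon>0$ and $u=e^{rA}f+\epsilon(1+r)$. Then $u>0$ at $r=0$. Suppose that $u$ first vanishes at time $r_0$, at the point $\phi$. Then $\partial u/\partial r\le0$ at $(r_0,\phi)$. But there $\partial u/\partial r=Au+\epsilon\ge\epsilon$. Hence $u>0$ for all $r$, and we let $\epsilon\to0$.
\end{proof}

For the dual of Szwarc's theorem we take $P_0=1$ and
\begin{equation}\label{walk}
xP_n(x)=a_nP_{n+1}(x)+c_nP_{n-1}(x),\qquad a_n+c_n=1,
\end{equation}
where $c_0=0$ and $0<c_n<1$ for $n\ge1$. Then $P_n(\pm1)=(\pm1)^n$, and the measure $\mu$ is supported in $[-1,1]$. Szwarc \cite{Sz1} obtains non-negative linearization when $1-2c_n$ is non-negative and decreasing.

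\begin{theorem}
If $1-2c_n$ is a moment sequence on $[-1,1]$, then the Poisson kernel of the polynomials \eqref{walk} is non-negative for $-1<t<1$.
\end{theorem}

For example, the ultraspherical polynomials of index $\eta>0$ have
\[
1-2c_n=\frac{\eta}{n+\eta}=\eta\int_0^1s^{n+\eta-1}\,ds .
\]

\begin{proof}[Proof of Theorem 1]
Write $a_n-c_n=\int s^n\,d\nu(s)$. We move to the circle, in the manner of Szeg\H{o}. Put
\[
E_n(\theta)=P_n(\cos\theta)\quad(n\ge0),\qquad
O_n(\theta)=\frac{P_{n-1}(\cos\theta)-P_{n+1}(\cos\theta)}{\sin\theta}\quad(n\ge1).
\]
Since $P_{n-1}-P_{n+1}$ vanishes at $\pm1$, the function $O_n$ is an odd trigonometric polynomial of exact degree $n$. So $E_0,\dots,E_n,O_1,\dots,O_n$ is a basis of the space $V_n$ of real trigonometric polynomials of degree at most $n$.

Let $N$ multiply both $E_n$ and $O_n$ by $n$, and let $T_s$ multiply them by $s^n$. On even functions $T_s$ is our earlier operator. Note that $T_{-1}g(\theta)=g(\theta+\pi)$.

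From \eqref{walk} we have
\begin{align*}
(1-x^2)P_n&=a_na_{n+1}(P_n-P_{n+2})-c_nc_{n-1}(P_{n-2}-P_n),\\
x(P_{n-1}-P_{n+1})&=a_{n+1}(P_n-P_{n+2})+c_{n-1}(P_{n-2}-P_n).
\end{align*}
Here and below, terms containing the factor $c_0$ are omitted. Therefore
\begin{equation}\label{four}
\begin{aligned}
\cos\theta\,E_n&=a_nE_{n+1}+c_nE_{n-1},&
\sin\theta\,E_n&=a_na_{n+1}O_{n+1}-c_nc_{n-1}O_{n-1},\\
\cos\theta\,O_n&=a_{n+1}O_{n+1}+c_{n-1}O_{n-1},&
\sin\theta\,O_n&=-E_{n+1}+E_{n-1}.
\end{aligned}
\end{equation}

Let $X$ and $Y$ denote multiplication by $\cos\theta$ and by $\sin\theta$. By \eqref{four}, $X=X_++X_-$ and $Y=Y_++Y_-$, where the subscript tells whether the index is raised or lowered by one. If $F$ is $X$ or $Y$, then $[N,F]=F_+-F_-$, and so
\[
-(NF^2-2FNF+F^2N)=-[F_+-F_-,F_++F_-]=2(F_-F_+-F_+F_-).
\]
Now fix $\phi$, and let
\begin{equation}\label{factor}
f(\theta)=\big((\cos\theta-\cos\phi)^2+(\sin\theta-\sin\phi)^2\big)g(\theta)
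=\big(2-2\cos(\theta-\phi)\big)g(\theta).
\end{equation}
Expanding the squares, applying $-N$, and evaluating at $\phi$ gives
\[
-Nf(\phi)=2Mg(\phi),\qquad M=X_-X_++Y_-Y_+-X_+X_--Y_+Y_- .
\]
By \eqref{four}, each of the four products in $M$ is diagonal, with the following eigenvalues.
\[
\begin{array}{c|cccc}
 &X_-X_+&Y_-Y_+&X_+X_-&Y_+Y_-\\ \hline
E_n&a_nc_{n+1}&a_na_{n+1}&c_na_{n-1}&c_nc_{n-1}\\
O_n&c_na_{n+1}&c_nc_{n+1}&a_nc_{n-1}&a_na_{n-1}
\end{array}
\]
Thus $ME_n=(a_n-c_n)E_n$ and $MO_n=-(a_n-c_n)O_n$. With $\check g(\theta)=g(-\theta)$, we have proved that
\begin{equation}\label{key}
-Nf(\phi)=2\int_{-1}^1T_s\check g(\phi)\,d\nu(s).
\end{equation}

We claim that for every $n$ and every $s\in[-1,1]$, the operator $T_s$ preserves the non-negative elements of $V_n$. This is clear for $n=0$. Assume it for $n-1$, and let $f\in V_n$ be non-negative, with $f(\phi)=0$. This zero is at least double, so $f$ has the form \eqref{factor} with $g\in V_{n-1}$ and $g\ge0$. By \eqref{key} and the inductive hypothesis, $-Nf(\phi)\ge0$.

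Lemma 1, with $A=-N$, now proves the claim for $s=e^{-r}\in(0,1]$. The case $s=0$ follows by continuity, and negative $s$ follows from $T_{-s}=T_{-1}T_s$. The induction is complete.

Restricting to even functions, we see that $T_t$ preserves the polynomials which are non-negative on $[-1,1]$. Hence
\[
\iint K_t(x,y)f(x)g(y)\,d\mu(x)\,d\mu(y)\ge0
\]
for any two such polynomials. By uniform approximation this holds for non-negative continuous $f$ and $g$, and then by approximation in $L^2(\mu)$ for indicator functions. So $K_t\ge0$.
\end{proof}

We turn to the monic recurrence, where the support may be unbounded. When $b_n=0$, Askey's hypothesis is $\la_{n+1}-\la_n\ge0$.

\begin{theorem}
If $b_n=0$, and $\la_{n+1}-\la_n$ is a moment sequence on $[-1,1]$, then $K_t\ge0$ for $-1<t<1$.
\end{theorem}

\begin{proof}
Let $\nu$ be as in \eqref{main}. For $0<r<1$ define
\[
\la_n(r)=\int\frac{1-(rs)^n}{1-rs}\,d\nu(s),\qquad
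\ell=\int\frac{d\nu(s)}{1-rs},\qquad \epsilon=\frac{1-r}{2\ell}.
\]
As $r\to1$ we have $\la_n(r)\to\la_n$. Also $\epsilon\to0$, because $\ell\ge\la_1/2$.

Put $c_n=\epsilon\la_n(r)$. Then $c_0=0$, and $0<c_n\le1-r$ for $n\ge1$. Moreover
\[
1-2c_n=r+2\epsilon\int(rs)^n\,\frac{d\nu(s)}{1-rs}
\]
is a moment sequence on $[-1,1]$. So Theorem 1 applies to the corresponding $P_n$. The monic form of $P_n(\sqrt\epsilon\,x)$ has recurrence coefficients
\[
\la_n(r)\big(1-\epsilon\la_{n-1}(r)\big),
\]
which tend to $\la_n$.

Fix $t$. Let $\mu_r$ and $K_t^{(r)}$ be the measure and the Poisson kernel of these rescaled polynomials. Then $d\pi_r=K_t^{(r)}(x,y)\,d\mu_r(x)\,d\mu_r(y)$ is a probability measure on $\R^2$. Each of its moments is a fixed polynomial in $t$ and finitely many recurrence coefficients, so it converges as $r\to1$. Hence the $\pi_r$ have a weak limit $\pi$ along a sequence $r\to1$, and
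\begin{equation}\label{pi}
\int f(x)g(y)\,d\pi=\iint K_t(x,y)f(x)g(y)\,d\mu(x)\,d\mu(y)
\end{equation}
for all polynomials $f$ and $g$.

By \eqref{main}, $\la_n\le n\la_1$, so $\sum\la_n^{-1/2}=\infty$. Carleman's theorem shows that $\mu$ is determined by its moments, and then Riesz's theorem shows that the polynomials are dense in $L^2(\mu)$. In particular both marginals of $\pi$ equal $\mu$. Both sides of \eqref{pi} are therefore bounded bilinear forms on $L^2(\mu)$, and \eqref{pi} extends to indicator functions. So $K_t\ge0$.
\end{proof}

Both theorems also apply to measures without symmetry. If $\mu$ is supported in $[0,\infty)$, there are unique numbers $\zeta_0=0$, $\zeta_1,\zeta_2,\ldots>0$ with
\[
b_n=\zeta_{2n}+\zeta_{2n+1},\qquad \la_n=\zeta_{2n-1}\zeta_{2n}.
\]
They are the coefficients of the Stieltjes continued fraction of $\mu$. If the support lies in $[0,1]$, then $\zeta_n=(1-c_{n-1})c_n$, where $c_0=0$ and $0<c_n<1$ for $n\ge1$. The $c_n$ are the canonical moments of $\mu$.

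\begin{corollary}
Suppose that $\mu$ is supported in $[0,\infty)$ and $\zeta_{n+1}-\zeta_n$ is a moment sequence on $[-1,1]$, or that $\mu$ is supported in $[0,1]$ and $1-2c_n$ is a moment sequence on $[-1,1]$. Then $K_t\ge0$ for $0\le t<1$.
\end{corollary}

\begin{proof}
Let $\tilde\mu$ be the symmetric measure whose image under $x\mapsto x^2$ is $\mu$. Its monic polynomials have $\tilde b_n=0$, $\tilde\la_n=\zeta_n$, and $\tilde p_{2n}(x)=p_n(x^2)$. Its kernel $\tilde K_t$ is non-negative by Theorem 2 or Theorem 1, and
\[
2K_{t^2}(x^2,y^2)=\tilde K_t(x,y)+\tilde K_t(x,-y).\qedhere
\]
\end{proof}

Several classical results now follow without summing a series. The Hermite and continuous $q$-Hermite polynomials have $\nu=\delta_1$ and $\nu=\delta_q$ in \eqref{main}. The Jacobi weight $x^\beta(1-x)^\alpha$ has
\[
1-2c_n=\frac{(\alpha+\frac12)+(-1)^n(\beta+\frac12)}{n+\alpha+\beta+1},\qquad n\ge1,
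\]
which gives the positivity in \cite{Ba} for $\alpha,\beta\ge-\frac12$. The continuous $q$-ultraspherical polynomials with $0<\beta<1$ and $-1<q<1$, normalized at $(\beta^{1/2}+\beta^{-1/2})/2$, have
\[
1-2c_n=\frac{1-\beta}{1+\beta}\Big(1+2\sum_{k\ge1}\beta^kq^{kn}\Big);
\]
compare \cite{GR}.

The criteria apply equally when no convenient sum is available. The symmetric Pollaczek polynomials have
\[
\la_n=\frac{n(n+2\eta-1)}{4(n+\kappa)(n+\kappa-1)},\qquad \kappa=\eta+\delta .
\]
If $0\le\delta\le\eta$ and $\kappa>1$, then
\[
1-4\la_n=\int_0^1s^{n+\kappa-2}\big((\kappa-1)(\eta-\delta)(1-s)+2\delta s\big)\,ds,
\]
so \eqref{main} holds with $\nu$ supported in $[0,1]$. Whenever $\nu$ is supported in $[0,1]$, the associated polynomials, with coefficients $\la_{n+k}$, also have a non-negative kernel. For them $d\nu$ is replaced by $s^k\,d\nu+\la_k\,d\delta_0$.

For the converse we need a lemma on leading coefficients. Its idea is due to Sarmanov and Bratoeva \cite{SB} and to Tyan and Thomas \cite{TT}.

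\begin{lemma}
Let $k\ge0$, and let $G$ be a linear operator on polynomials with $Gy^n=g_nx^{n+k}+\text{lower terms}$. Suppose that $Gf\ge0$ on the support of $\mu$ whenever $f\ge0$ on $\R$. If the support is unbounded above, then $g_n$ is a moment sequence on $\R$. If it is unbounded below, then $(-1)^kg_n$ is a moment sequence on $\R$.
\end{lemma}

\begin{proof}
Let $f(y)=\sum f_ny^n$ be non-negative on $\R$, and let $x\neq0$ lie in the support. Apply $G$ to the polynomial $y\mapsto f(y/x)$ and evaluate at $x$. The result is non-negative, and as $|x|\to\infty$ it equals
\[
x^k\Big(\sum_nf_ng_n+O(1/|x|)\Big).
\]
The lemma follows from Hamburger's theorem.
\end{proof}

\begin{theorem}
Suppose that the support of $\mu$ is unbounded above and below. The following are equivalent.
\begin{enumerate}
\item[(a)] $K_t\ge0$ for all $-1<t<1$.
\item[(b)] $K_t\ge0$ for a sequence of values of $t$ tending to $1$.
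\item[(c)] $b_n$ is constant, and $\la_{n+1}-\la_n$ is a moment sequence on $[-1,1]$.
\end{enumerate}
If $\limsup\la_n^{1/n}\le1$, they are also equivalent to
\begin{enumerate}
\item[(d)] $K_t\ge0$ for a single $t$ with $0<t<1$.
\end{enumerate}
\end{theorem}

For example, the weight $|x|^{2\kappa}e^{-x^2/2}$, $\kappa>-\frac12$, has $\nu=\delta_1+2\kappa\delta_{-1}$. So its kernel is non-negative exactly when $\kappa\ge0$. The associated Hermite polynomials, $\la_n=n+c$ with $c>-1$, have $\nu=\delta_1+c\delta_0$, and the condition is $c\ge0$. For $\la_n=n^\gamma$ with $\gamma>0$ the condition is $\gamma\le1$. Since (c) implies $\la_n\le n\la_1$, the Meixner--Pollaczek kernel takes negative values for every $0<t<1$, as found in \cite{LV}. The same is true of the continuous Hahn kernel.

\begin{proof}[Proof of Theorem 3]
Theorem 2 shows that (c) implies (a), and (a) implies (b) and (d).

Assume that $K_t\ge0$ for some $0<t<1$. If $f$ is a non-negative polynomial, then $T_tf\ge0$ almost everywhere, and so everywhere on the support of $\mu$. Therefore the operator
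\[
G_tf(x)=T_t\big[(y-tx)^2f(y)\big](x)
\]
has the positivity property required in Lemma 2.

Writing $x$ also for multiplication by $x$, we have $G_t=Zx-txZ$, where $Z=T_tx-txT_t$. By \eqref{rec},
\[
Zp_n=(1-t)t^nb_np_n+(1-t^2)t^{n-1}\la_np_{n-1}.
\]
Hence
\begin{equation}\label{top}
G_tp_n=(1-t)t^{n+1}(b_{n+1}-b_n)p_{n+1}+\text{lower terms}.
\end{equation}
By Lemma 2 with $k=1$, both $t^n(b_{n+1}-b_n)$ and its negative are moment sequences. So both vanish, and $b_n$ is constant.

Translate $\mu$ so that $b_n=0$, and put $\tau_n=\la_{n+1}-\la_n$. The same computation now gives
\begin{equation}\label{diag}
G_tp_n=(1-t^2)t^n\tau_np_n+(1-t^2)^2t^{n-2}\la_n\la_{n-1}p_{n-2},
\end{equation}
where the last term is absent for $n<2$. By Lemma 2 with $k=0$, $t^n\tau_n$ is a moment sequence on $\R$. After a dilation,
\[
\tau_n=\int_\R s^n\,d\nu(s)
\]
for a positive measure $\nu$. It remains to show that $\nu$ is supported in $[-1,1]$. For this it is enough that $\limsup\tau_{2n}^{1/2n}\le1$.

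Under (d) and the growth condition, this follows from $\tau_{2n}\le\la_{2n+1}$.

Under (b), divide \eqref{diag} by $1-t^2$ and let $t\to1$ along the given sequence. The limit is the operator $D$ with $Dp_n=\tau_np_n$. So $Df\ge0$ on the support of $\mu$ whenever $f\ge0$ on $\R$. For $x$ in the support, take $f(y)=(p_n(y)-p_n(x))^2$. Then
\[
0\le D(p_n^2)(x)-2\tau_np_n(x)^2+\tau_0p_n(x)^2 .
\]
Integrate this against $\mu$, using $\int Df\,d\mu=\tau_0\int f\,d\mu$. The result is $0\le2(\tau_0-\tau_n)\la_1\cdots\la_n$. So $\tau_n\le\tau_0$, as required.
\end{proof}

In \eqref{main}, the sequence $\la_n$ is unbounded exactly when $\int d\nu(s)/(1-s)=\infty$. So the measures which satisfy (a) in Theorem 3 correspond, up to translation, to the finite positive measures $\nu$ on $[-1,1]$ for which this integral diverges.

Condition (c) does not force $\la_n$ to increase. Nevertheless it takes us back to the linearization problem.

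\begin{corollary}
If the support of $\mu$ is unbounded above and below, and $K_t\ge0$ for all $0<t<1$, then the linearization coefficients of the $p_n$ are non-negative.
\end{corollary}

\begin{proof}
By Theorem 3 we may assume $b_n=0$ and \eqref{main}. We use the following theorem of Szwarc \cite{Sz2}, in the form given in \cite[Corollary 3]{dMS}. Let
\[
xR_n=u_{n+1}R_{n+1}+v_{n-1}R_{n-1},
\]
with $u_0=0$ and all other $u_n$, $v_n$ positive. Suppose that
\[
u_j\ge u_i,\qquad u_j+v_j\ge u_i+v_i,\qquad v_j\ge u_i
\]
whenever $j\ge i$ and $j-i$ is even. Then $\int R_mR_nR_k\,d\mu\ge0$ if $m$ is even and $k\le n$.

Take $(u_n,v_n)=(\la_n,\la_{n+1})$ for even $n$, and $(u_n,v_n)=(1,1)$ for odd $n$. Then $u_nv_{n-1}=\la_n$, so $R_n$ is a positive multiple of $p_n$. The inequalities are trivial for odd indices. For even $n$ they follow from
\begin{gather*}
v_n-u_n=\int s^n\,d\nu,\qquad u_{n+2}-u_n=\int s^n(1+s)\,d\nu,\\
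(u_{n+2}+v_{n+2})-(u_n+v_n)=\int s^n(1+s)^2\,d\nu .
\end{gather*}
Finally, $\int p_mp_np_k\,d\mu=0$ unless $m+n+k$ is even. In that case one of the indices is even, and the other two may be put in order.
\end{proof}

A sequence $\rho_n$ is a \emph{Lancaster sequence} for $\mu$ if some probability measure $\pi$ on $\R^2$, with both marginals equal to $\mu$, satisfies
\[
\int p_m(x)p_n(y)\,d\pi=\delta_{mn}\,\rho_n\,\la_1\cdots\la_n .
\]
The Gaussian case of the next corollary is the theorem of \cite{SB}. The necessity of its condition is due to Tyan and Thomas \cite{TT}.

\begin{corollary}
Suppose that $\mu$ has unbounded support and satisfies {\rm(c)}. Then the Lancaster sequences for $\mu$ are exactly the moment sequences on $[-1,1]$ with $\rho_0=1$.
\end{corollary}

\begin{proof}
We may assume $b_n=0$. The sequence $t^n$ is realized by $K_t\,d\mu\,d\mu$ if $|t|<1$, and by a measure on the line $y=tx$ if $t=\pm1$. Mixtures of these measures realize every moment sequence with $\rho_0=1$.

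Conversely, let $(X,Y)$ have distribution $\pi$. The polynomials are dense in $L^2(\mu)$, so $E[p_n(Y)\mid X]=\rho_np_n(X)$. Lemma 2 applies to the operator $p_n\mapsto\rho_np_n$, and shows that $\rho_n$ is a moment sequence on $\R$. The Cauchy--Schwarz inequality gives $|\rho_n|\le1$, so its measure is supported in $[-1,1]$.
\end{proof}

Part of Theorem 3 remains true on a half-line.

\begin{corollary}
If the support of $\mu$ is unbounded above, and $K_t\ge0$ for some $0<t<1$, then $b_{n+1}-b_n$ is a moment sequence on $\R$. If in addition $b_n$ has at most polynomial growth, then $b_n=O(n)$.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{top} and Lemma 2. A moment sequence of polynomial growth comes from a measure on $[-1,1]$, so it is bounded.
\end{proof}

Thus the Poisson kernels of the Wilson and continuous dual Hahn polynomials, for which $b_n$ grows like $n^2$, take negative values for every $0<t<1$.

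We do not obtain a characterization on a half-line or on a bounded interval. There our conditions are sufficient but not necessary. For instance, the Jacobi kernel is also positive when $-1<\min\{\alpha,\beta\}<-\frac12$, by \cite{Ba}.

\end{document}
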